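# Donsker's Theorem for Random Recursions with Arbitrary Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $U_n$ be the empirical process of the stationary solution of a random recursion in $\mathbb R^d$. Such a solution need not be mixing. The general limit theorems for $U_n$, among them that of Durieu and Tusche, then require a modulus of continuity for the distribution function. We show that no such assumption is needed for three basic classes of recursions: affine recursions with negative Lyapunov exponent and a second logarithmic moment, projective actions of strongly irreducible proximal matrix products without any moment condition, and nondegenerate real-analytic contractions. The convergence is uniform over semialgebraic sets of bounded complexity.

In particular, the empirical central limit theorem holds for every strictly stationary GARCH process. For an ARMA process that is not a finite moving average, it holds if and only if the noise has a second logarithmic moment. The result for analytic contractions fails for $C^\infty$ contractions.

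## 1 Introduction

This paper deals with empirical processes of Markov chains $X_n=f_n(X_{n-1})$ driven by i.i.d. random maps. For a stationary $\mathbb R^d$-valued process $(X_n)$ with marginal law $\mu$ and distribution function $F$, put
$$U_n(S)=\frac1{\sqrt n}\sum_{i=1}^n\bigl(\mathbf 1_S(X_i)-\mu(S)\bigr).$$
The orthants $S=(-\infty,t]$ give the classical empirical process.

For independent data, Donsker's theorem [Do] holds for every $\mu$. The same is true under suitable rates of absolute regularity, see [AY], [DMR] and [R]. A recursion with discrete or singular noise, however, may fail to be strongly mixing. This happens already for an autoregression with Bernoulli noise [An].

Much work has been devoted to this non-mixing case, using regularity of the law in place of mixing. Dehling, Durieu and Volný [DDV] approximate indicators by Lipschitz functions, under a logarithmic modulus of continuity for $F$. Their method was developed further in [DD], [DDT] and [Du]. Durieu and Tusche [DT] gave a general balance between the dependence and the regularity of $F$, and applied it to causal functions of i.i.d. sequences with Hölder continuous $F$. Regularity of marginal or conditional distributions also enters the results on such models in [WS], [DP], [W], [H], [BHS], [De] and [PR].

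The stationary law of a recursion is rarely explicit, so these conditions are hard to check. For invertible linear and affine maps, regularity near hyperplanes has been proved under moment conditions on the matrices and their inverses [BQ], [AG], [P]. The theorems above can be used in those cases. In general the regularity conditions are false (Example 2). They can be avoided for monotone maps, through the splitting method of Dubins and Freedman [DF] and Bhattacharya and Lee [BhL].

We prove the empirical central limit theorem for affine, projective and analytic recursions without regularity, mixing or monotonicity. We do not smooth the indicator of a set $\{Q>0\}$. Instead we pull the polynomial $Q$ back along the recursion and rescale it, which does not change its sign. The rescaled functions return to a compact family, and at each return their sign has a fixed chance of becoming constant. Hence the indicator forgets the past exponentially fast, however much mass lies near $\{Q=0\}$.

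Section 2 contains the main results and Section 3 their applications. The proofs are given in Sections 4 and 5.

## 2 Central Conditions and Main Results

### 2.1 Conditions

#### 2.1.1 Semialgebraic Sets

Let $\mathcal S_q$ be the class of Boolean combinations of at most $q$ sets $\{Q>0\}$, where $Q$ is a real polynomial of degree at most $q$. This is a Vapnik–Chervonenkis (VC) class. For large $q$ it contains all orthants, half-spaces and ellipsoids. Suprema over $\mathcal S_q$ are universally measurable, since the class is parametrized by coefficients.

**Definition 1.** A stationary process has the *Donsker property* if, for every $q$, $U_n$ converges in distribution in $\ell^\infty(\mathcal S_q)$ to a centered Gaussian process whose paths are uniformly continuous for the pseudometric $\mu(S\triangle S')$.

This implies weak convergence of the classical empirical process. If $F$ is continuous, the limit has continuous paths.

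#### 2.1.2 Block Representations

We need an extension of the notion of a causal function, in which one innovation produces a random number of observations. Let $(\zeta_j)_{j\in\mathbb Z}$ be i.i.d. and let $\tau_j=\tau(\zeta_j)$ be positive integers with $\mathrm E\tau_0^2<\infty$. For measurable $\mathbb R^d$-valued maps $G_i$, set
$$Y_{j,i}=G_i(\zeta_j,\zeta_{j-1},\dots),\qquad 1\le i\le\tau_j .$$
Let $\hat{\mathrm P}$ have density $\tau_0/\mathrm E\tau_0$ with respect to $\mathrm P$. Given $(\zeta_j)$, let $I$ be uniform on $\{1,\dots,\tau_0\}$.

**Definition 2.** The array $(Y_{j,i})$ is a *block representation* of $(X_n)$ if its lexicographic enumeration, started at $Y_{0,I}$, has the law of $(X_n)_{n\ge0}$ under $\hat{\mathrm P}$.

Causal functions of i.i.d. sequences correspond to $\tau\equiv1$.

#### 2.1.3 Stability of Signs

Signs take values in $\{-1,0,1\}$.

**Definition 3.** A block representation is *sign stable* if there are approximations $Y^{(m)}_{j,i}=G_i^{(m)}(\zeta_j,\dots,\zeta_{j-m})$ with the following property. For every $q$ there are $C<\infty$ and $\rho\in(0,1)$ such that
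$$\Bigl\|\#\bigl\{i\le\tau_0:\operatorname{sgn}Q(Y_{0,i})\ne\operatorname{sgn}Q(Y^{(m)}_{0,i})\bigr\}\Bigr\|_2\le C\rho^m \tag{1}$$
for all $m$ and all polynomials $Q$ of degree at most $q$.

### 2.2 Main Theorems

We begin with the abstract criterion.

**Theorem 1.** *A stationary process with a sign stable block representation has the Donsker property.*

The next theorem is the main result. It makes no assumption on the stationary law.

**Theorem 2.** *The stationary process $(X_n)$ has the Donsker property in each of the following cases.*

**(A)** *Affine recursions. Here $X_n=A_nX_{n-1}+B_n$, where the pairs $(A_n,B_n)\in\mathbb R^{d\times d}\times\mathbb R^d$ are i.i.d., $\mathrm E\log\|A_N\cdots A_1\|<0$ for some $N$, and*
$$\mathrm E(\log^+\|A_1\|)^2+\mathrm E(\log^+|B_1|)^2<\infty .$$
*The matrices may be singular.*

**(B)** *Products of random matrices. Here $X_n=g_nX_{n-1}$ in the projective space of $\mathbb R^d$, $d\ge2$. The $g_n\in GL_d(\mathbb R)$ are i.i.d., and the support of their law generates a strongly irreducible and proximal semigroup.*

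**(C)** *Analytic contractions. Here $X_n=\varphi(Z_n)$ and $Z_n=f(Z_{n-1},\xi_n)\in D$. The set $D\subset\mathbb R^d$ is compact and convex, and the $\xi_n$ are i.i.d. with values in a compact set $\Xi\subset\mathbb R^k$. The map $\varphi$ is vector-valued and real-analytic near $D$. The map $f$ is real-analytic near $D\times\Xi$, sends $D\times\Xi$ into $D$, and satisfies $\|\partial_zf\|<1$ and $\det\partial_zf\ne0$ on $D\times\Xi$.*

In (B), strong irreducibility means that no finite union of nonzero proper subspaces is invariant. Proximality means that some sequence of normalized elements of the semigroup converges to a matrix of rank one. We regard projective space as a subset of $\mathbb R^{d\times d}$ through $x\mapsto xx^{\mathsf T}/|x|^2$.

The theorem follows from three propositions, which are proved in Section 5.

**Proposition 1.** *In case (A), the process has a sign stable block representation.*

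**Proposition 2.** *In case (B), let $K=\operatorname{supp}\mu$. For every $q$ there are $C$ and $\rho<1$ such that, for all $x,x'\in K$, all $Q$ of degree at most $q$ and all $n$,*
$$\mathrm P\bigl(\operatorname{sgn}Q(g_1\cdots g_nx)\ne\operatorname{sgn}Q(g_1\cdots g_nx')\bigr)\le C\rho^n .$$

**Proposition 3.** *In case (C), let $K$ be the support of the law of $Z_0$ and write $f_\xi=f(\cdot,\xi)$. For every $q$ there are $C$ and $\rho<1$ such that, for all $Q$ of degree at most $q$ and all $n$, the function $Q\circ\varphi\circ f_{\xi_1}\circ\dots\circ f_{\xi_n}$ has constant sign on $K$ with probability at least $1-C\rho^n$.*

*Proof of Theorem 2.* Case (A) follows from Theorem 1 and Proposition 1. In cases (B) and (C) the stationary process is a causal function of the noise (for (B), see Section 5.2), so we take $\tau\equiv1$. Define $Y_{j,1}^{(m)}$ by starting the recursion at time $j-m-1$ from a fixed element of $K$. The true state at that time lies in $K$ and is independent of the later noise. Hence Propositions 2 and 3 give (1). ∎

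## 3 Applications

### 3.1 Time series and matrix products

The moment condition in (A) cannot be weakened. For ARMA processes it characterizes the empirical central limit theorem.

**Theorem 3.** *Let $(\xi_n)$ be i.i.d. real random variables with $\mathrm E\log^+|\xi_0|<\infty$. Let $X_n=\sum_{j\ge0}\psi_j\xi_{n-j}$, where $\sum_j\psi_jz^j$ is a rational function that has no pole in the closed unit disc and is not a polynomial. The following are equivalent:*

1. *$(X_n)$ has the Donsker property;*
2. *the Kolmogorov–Smirnov statistics $\sup_t|U_n((-\infty,t])|$ are tight;*
3. *$\mathrm E(\log^+|\xi_0|)^2<\infty$.*

*Proof.* Finitely many consecutive values of $X$ and $\xi$ form a vector that solves an affine recursion with a fixed matrix of spectral radius less than one. So statement 3 implies statement 1 by Theorem 2. Clearly 1 implies 2. The remaining implication is proved in Section 5.4. ∎

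**Corollary 1.** *Let $R_n=\sigma_n\eta_n$ be a causal, strictly stationary GARCH process of any order, with positive intercept and i.i.d. innovations of mean zero and variance one. Then its classical empirical process converges in $\ell^\infty(\mathbb R)$ to a centered Gaussian process.*

*Proof.* The vector of recent values of $R_n^2$ and $\sigma_n^2$ solves an affine recursion whose coefficients are affine in $\eta_n^2$. Strict stationarity is equivalent to negativity of its Lyapunov exponent, see [BP] or [FZ, Theorem 2.4]. After appending $\eta_n$ to this vector we are in case (A). The events $\{R_n\le t\}$ are semialgebraic in $(\sigma_n^2,\eta_n)$, with complexity independent of $t$. ∎

**Example 1 (Time delay vectors).** In case (A), the vector $(X_n,\dots,X_{n-k})$ solves an affine recursion with the same Lyapunov exponent and the same moment bounds. It therefore has the Donsker property for every $k$.

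Integrating over $x'$ in Proposition 2 gives an analogue of the Dubins–Freedman theorem for the Furstenberg measure $\mu$. Exponential convergence without moments was obtained by Péneau [P] for Lipschitz test functions.

**Corollary 2.** *In case (B), for every $q$ there are $C$ and $\rho<1$ such that*
$$\sup_{x\in K}\ \sup_{S\in\mathcal S_q}|\mathrm P(g_n\cdots g_1x\in S)-\mu(S)|\le C\rho^n .$$

### 3.2 The role of regularity

**Example 2 (Arbitrarily poor modulus of continuity).** Let $d=1$, let $B_n$ be uniform on $\{0,1\}$, and let $A_n\in(0,1/3]$ be independent of $B_n$. Then $0\le X_0\le3/2$, and $X_0$ determines $B_0$. The largest mass of an atom is therefore at most half of itself, so $F$ is continuous and $F(0)=0$. On the other hand $F(\delta)\ge\frac12\mathrm P(A_1\le\delta/2)$, which can tend to zero as slowly as we like. Thus Theorem 2 cannot be obtained by verifying a regularity hypothesis.

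**Example 3 (Failure for smooth contractions).** Let $\xi_n$ be fair bits and $Y_n=(Y_{n-1}+2\xi_n)/3$, a process in the Cantor set. Choose rapidly increasing integers $L_k$, $k\ge2$, and put $n_k=2^{L_k-k}$. Let $O_k$ consist of the points of the Cantor set that have $L_k$ consecutive digits $2$ among their first $n_k$ ternary digits. Put $O=\bigcup_kO_k$ and $O_{<k}=\bigcup_{j<k}O_j$. Then $\mathrm P(Y_0\in O)\le1/2$.

Consider disjoint groups of $L_k$ digits after position $n_{k-1}$. If $L_k$ increases fast enough, they give
$$\mathrm P(Y_0\in O\setminus O_{<k})\ge\frac{2^{-k}}{8L_k}\ge n_k^{-1/4}.$$
Except with probability $2^{2-k}$, none of $Y_1,\dots,Y_{n_k}$ lies in $O\setminus O_{<k}$. The frequency of $O_{<k}$ in this sample has variance at most $2n_{k-1}/n_k$. For fast enough growth, it is therefore within $n_k^{-1/3}$ of its mean with probability tending to one. Hence the empirical process at $O$ is not tight.

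Let $\chi\ge0$ be a $C^\infty$ function of small $C^1$ norm whose zero set is the complement of $O$ in the Cantor set. Then $(Y_n,\chi(Y_n))$ solves the recursion on $[0,1]\times[-1,1]$ given by
$$f((y,z),\xi)=\bigl(y',\ \chi(y')+(z-\chi(y))/3\bigr),\qquad y'=(y+2\xi)/3 .$$
All assumptions of (C) hold except analyticity, and $U_n$ is not tight at the orthant with corner $(1,0)$.

**Remark.** We do not know whether the condition $\det\partial_zf\ne0$ can be removed in (C).

## 4 Proof of Theorem 1

Define
$$N_j(S)=\sum_{i\le\tau_j}\mathbf 1_S(Y_{j,i}),\qquad N_j^{(m)}(S)=\sum_{i\le\tau_j}\mathbf 1_S(Y^{(m)}_{j,i}).$$
By Definitions 2 and 3,
$$\mathrm EN_0(S)=\mu(S)\,\mathrm E\tau_0,\qquad \sup_{S\in\mathcal S_q}\|N_0(S)-N_0^{(m)}(S)\|_2\le C\rho^m, \tag{2}$$
with constants depending on $q$. For a stationary sequence $(W_j)$ write $\mathbb G_n[W]=n^{-1/2}\sum_{j=1}^n(W_j-\mathrm EW_j)$, and set $V_n(S)=\mathbb G_n[N(S)]$.

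We first prove convergence of $V_n$ and then return to the original time scale, as in the regenerative method for Harris chains [L]. In our situation the block sums are not independent.

Semialgebraic classes have polynomial bracketing numbers for every measure [BKMS], [HRS]. We need the brackets to be semialgebraic as well, so we include the standard cutting argument.

**Lemma 1.** *For every $q$ there are $q'$ and $C$ with the following property. For $0<\varepsilon\le1/2$ there is a family of at most $\varepsilon^{-C}$ sets in $\mathcal S_{q'}$ such that every $S\in\mathcal S_q$ lies between two members $S^-\subset S\subset S^+$ with $\mu(S^+\setminus S^-)\le\varepsilon$.*

*Proof.* Let $r$ be the dimension of the space of polynomials of degree at most $q$. For $k\le r$ such polynomials put
$$W(Q_1,\dots,Q_k)=\{x: Q_i(x)>0>Q_j(x)\text{ for some }i,j\}.$$
These sets form a VC class. By the VC inequality there are $O(\varepsilon^{-2})$ points $x_l$ such that each of these sets of measure greater than $\varepsilon$ contains some $x_l$.

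The hyperplanes $\{Q:Q(x_l)=0\}$ and the coordinate hyperplanes cut the space of polynomials into closed pointed cones. The total number of their edges is polynomial in $1/\varepsilon$. Every $Q\ne0$ is a combination, with strictly positive coefficients, of generators $Q_1,\dots,Q_k$ of at most $r$ edges of one cone. The set $W=W(Q_1,\dots,Q_k)$ contains no $x_l$, so $\mu(W)\le\varepsilon$. With $S^+=\bigcup_i\{Q_i>0\}$ we have $S^+\setminus W\subset\{Q>0\}\subset S^+$.

For a Boolean combination $S$, apply this with $\varepsilon/q$ to each defining inequality. Let $S'$ be the same combination of the upper sets and let $W'$ be the union of the sets $W$. Then $S'\setminus W'\subset S\subset S'\cup W'$. ∎

We use the following form of [CCK, Corollary 5.1]. Let $\omega_1,\dots,\omega_k$ be i.i.d., and let $\mathcal H$ be a finite class of functions with envelope $H\in L^2$. Suppose that for some $a\ge e$ and $v\ge1$, every finitely supported probability $\pi$ and every $\varepsilon\in(0,1]$, the class is covered by $(a/\varepsilon)^v$ balls of $L^2(\pi)$ of radius $\varepsilon\|H\|_{L^2(\pi)}$. If $\max_{\mathcal H}\|h\|_2\le\sigma\le\|H\|_2$, then
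$$\mathrm E\max_{h\in\mathcal H}\Bigl|\sum_{j\le k}\bigl(h(\omega_j)-\mathrm Eh\bigr)\Bigr|\le C_v\Bigl(\sqrt k\,\sigma+\bigl\|\max_{j\le k}H(\omega_j)\bigr\|_2\Bigr)\log\frac{a\|H\|_2}{\sigma}. \tag{3}$$
The choice $\sigma=\|H\|_2$ gives the bound $C_{a,v}\sqrt k\,\|H\|_2$.

The covering condition holds whenever $h_S$, $S\in\mathcal S_q$, counts how many of at most $H$ random points lie in $S$. Indeed,
$$\pi|h_S-h_{S'}|^2\le\pi[H\,h_{S\triangle S'}]=\pi[H^2]\,\tilde\pi(S\triangle S')$$
for a measure $\tilde\pi$ on $\mathbb R^d$ of mass at most one, and $\mathcal S_q$ is a VC class. The constants $a,v$ depend only on $d$ and $q$. The same follows for differences of two such counts.

**Lemma 2.** *Let $\mathcal A\subset\mathcal S_q$ be finite, and let $b\ge1$ and $l\ge1$. Let $W_j(S)$ be either*
$$\mathbf 1_{\{\tau_j\le b\}}N_j^{(l)}(S)\qquad\text{or}\qquad \mathbf 1_{\{\tau_j\le b\}}\bigl(N_j^{(l)}(S)-N_j^{(l-1)}(S)\bigr).$$
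*If $\|W_0(S)\|_2\le\sigma\le1/2$ for all $S\in\mathcal A$, then*
$$\mathrm E\max_{S\in\mathcal A}|\mathbb G_n[W(S)]|\le C(l+1)\bigl(\sigma+bn^{-1/2}\bigr)\log(1/\sigma),$$
*where $C$ depends only on $d$, $q$ and $\|\tau_0\|_2$.*

*Proof.* Within each residue class of $j$ modulo $l+1$, the vectors $(\zeta_{j-l},\dots,\zeta_j)$ are i.i.d. Apply (3) to each class with $H=\min(\tau_j,b)$, noting that $1\le\|H\|_2\le\|\tau_0\|_2$. ∎

**Lemma 3.** *For every $q$,*
$$\lim_{\delta\to0}\ \limsup_{n\to\infty}\ \mathrm E\sup_{S\in\mathcal S_q,\ \mu(S)\le\delta}|V_n(S)|=0 .$$

*Proof. Reduction to finite memory.* Apply Lemma 1 with $\varepsilon=1/n$. Let $\mathcal A_n\subset\mathcal S_{q'}$ consist of the members of the family that have measure at most $2\delta$. For $n\ge1/\delta$, monotonicity and (2) bound the supremum by
$$\max_{\mathcal A_n}|V_n(S)|+n^{-1/2}\,\mathrm E\tau_0 .$$
Let $C,\rho$ be the constants in (2) for $q'$, and let $m=\lceil C_1\log n\rceil$. If $C_1$ is large, then
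$$\mathrm E\max_{\mathcal A_n}\bigl|V_n(S)-\mathbb G_n[N^{(m)}(S)]\bigr|\le2|\mathcal A_n|\sqrt n\,C\rho^m\to0 .$$
It remains to bound $\mathbb G_n[N^{(m)}(S)]$. Put $b=n^{1/4}$, $I_j=\mathbf 1_{\{\tau_j>b\}}$ and $p=\mathrm P(\tau_0>b)$.

*Long blocks.* We may assume $p>0$. Let $J_j=I_j\prod_{l=1}^m(1-I_{j-l})$. Since $I_j-J_j\le I_j\sum_{l=1}^mI_{j-l}$,
$$\mathrm E\max_{\mathcal A_n}\bigl|\mathbb G_n[(I-J)N^{(m)}(S)]\bigr|\le2\sqrt n\,mp\,\mathrm E(\tau_0I_0)=O\bigl(m\sqrt n\,b^{-3}\bigr)\to0 .$$

The windows $(\zeta_{j-m},\dots,\zeta_j)$ with $J_j=1$ are disjoint. Conditionally on the sequence $(I_j)$ they are i.i.d., with a law $\pi$ that does not depend on that sequence. Under $\pi$, the last block length has second moment $s^2=\mathrm E(\tau_0^2\mid\tau_0>b)$.

Let $k=\sum_{j\le n}J_j$. For $0<|j-j'|\le m$ we have $J_jJ_{j'}=0$, and for $|j-j'|>m$ these variables are independent. Hence $\operatorname{Var}k\le\mathrm Ek\le np$. Now write
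$$\sqrt n\,\mathbb G_n[JN^{(m)}(S)]=\sum_{j\le n}J_j\bigl(N_j^{(m)}(S)-\pi[N^{(m)}(S)]\bigr)+(k-\mathrm Ek)\,\pi[N^{(m)}(S)] .$$
Apply (3) conditionally to the first term, and use $\pi[N^{(m)}(S)]\le s$ in the second. This gives
$$\mathrm E\max_{\mathcal A_n}\bigl|\mathbb G_n[JN^{(m)}(S)]\bigr|\le C's\sqrt p=C'\,\mathrm E(\tau_0^2I_0)^{1/2}\to0 .$$

*Short blocks.* Put $\sigma_l=2C\rho^{l-1}$ and fix $M\geq 1$ with $\sigma_M\le1/2$. By (2),
$$\|N_0^{(l)}(S)-N_0^{(l-1)}(S)\|_2\le\sigma_l .$$
For $\mu(S)\le2\delta$ and any $t>0$,
$$\mathrm EN_0(S)^2\le2\delta t\,\mathrm E\tau_0+\mathrm E\bigl(\tau_0^2\mathbf 1_{\{\tau_0>t\}}\bigr).$$
So $\|N_0^{(M)}(S)\|_2\le\sigma_M$ on $\mathcal A_n$ once $\delta$ is small in terms of $M$. Write $N^{(m)}=N^{(M)}+\sum_{l=M+1}^m(N^{(l)}-N^{(l-1)})$. Lemma 2 yields
$$\mathrm E\max_{\mathcal A_n}\bigl|\mathbb G_n[(1-I)N^{(m)}(S)]\bigr|\le C'\sum_{l=M}^ml^2\bigl(\rho^l+n^{-1/4}\bigr).$$
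The upper limit in $n$ is at most $C'\sum_{l\ge M}l^2\rho^l$, which tends to zero as $M\to\infty$. ∎

*Proof of Theorem 1.* For fixed $m$, the finite-dimensional distributions of $\mathbb G_n[N^{(m)}(\cdot)]$ are asymptotically centered Gaussian, by the central limit theorem for $m$-dependent sequences. Moreover,
$$\sup_n\bigl\|V_n(S)-\mathbb G_n[N^{(m)}(S)]\bigr\|_2\le\sum_{l>m}\sqrt{2l+1}\;2C\rho^{l-1}\to0\qquad(m\to\infty).$$
Hence those of $V_n$ converge to centered Gaussian laws. Since
$$V_n(S)-V_n(S')=V_n(S\setminus S')-V_n(S'\setminus S),$$
Lemma 3 gives asymptotic equicontinuity.

Both conclusions remain valid under $\hat{\mathrm P}$. Indeed, $\hat{\mathrm P}$ has a square integrable density, and the variables $N_j^{(m)}$ with $j>m$ are independent of $\zeta_0$. Also, $\mathcal S_q$ is totally bounded by Lemma 1. By the usual criterion [VW, Section 1.5], $V_n$ converges under $\hat{\mathrm P}$ to a centered Gaussian process $V$ with uniformly continuous paths.

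Realize $(X_n)$ under $\hat{\mathrm P}$ as in Definition 2. Let $k=\lfloor n/\mathrm E\tau_0\rfloor$, and let $T$ be the index of the last observation in block $k$. Then $T-n=O_{\hat{\mathrm P}}(\sqrt n)$, and uniformly in $S$,
$$\sum_{i=1}^T\bigl(\mathbf 1_S(X_i)-\mu(S)\bigr)=\sqrt k\,\bigl(V_k(S)-\mu(S)V_k(\mathbb R^d)\bigr)+O(\tau_0).$$

It remains to replace $T$ by $n$. The ergodic theorem for the blocks, together with Lemma 1, shows that
$$\sup_{S\in\mathcal S_q}\Bigl|\sum_{i\le l}\bigl(\mathbf 1_S(X_i)-\mu(S)\bigr)\Bigr|=o(l)\quad\text{almost surely.}$$
By stationarity, for fixed $M$, the maximum of these sums over all $S$ and all intervals contained in $[n-M\sqrt n,n+M\sqrt n]$ is $o_{\hat{\mathrm P}}(\sqrt n)$. Therefore $U_n$ converges to $(\mathrm E\tau_0)^{-1/2}\bigl(V(S)-\mu(S)V(\mathbb R^d)\bigr)$. ∎

## 5 Proof of Propositions 1–3 and Theorem 3

The following compactness lemma takes the place of the regularity of $F$. It is related to the splitting argument of [DF] and to the decay estimates for self-similar measures in [KLW].

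**Lemma 4.** *Let $\nu$ be a probability measure with compact support $K$. Let $\mathcal K\subset C(K,\mathbb R)$ be compact with $0\notin\mathcal K$.*

*(i) There is $\varepsilon>0$ such that every real multiple $h$ of an element of $\mathcal K$ has constant sign on $K\cap B(y,3\varepsilon)$ for some $y\in K$.*

*(ii) Let $\Psi_j:K\to K$ be i.i.d. maps with Lipschitz constant at most $\lambda<1$, for which $\nu$ is stationary. There are $\ell\ge1$ and $\kappa\in(0,1)$ such that, for every such $h$, the function $h\circ\Psi_1\circ\dots\circ\Psi_\ell$ has constant sign on $K$ with probability at least $\kappa$.*

*Proof.* The family $\mathcal K$ is equicontinuous and its norms are bounded below. For (i), take $y$ to be a maximum point of $|h|$.

For (ii), choose $\ell$ with $\lambda^\ell\operatorname{diam}K<\varepsilon$. Let $Z$ have law $\nu$ and be independent of the maps. The composition sends $Z$ into $B(y,\varepsilon)$ with probability $\nu(B(y,\varepsilon))$, and then it sends all of $K$ into $B(y,2\varepsilon)$. By compactness, $\inf_{y\in K}\nu(B(y,\varepsilon))>0$. ∎

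### 5.1 Proof of Proposition 1

We cut the recursion at ladder times, a classical device for affine recursions, see [BBE].

*The blocks.* Let $f_n(x)=A_nx+B_n$. Write the composition of the $k$-th group of $N$ consecutive maps as $x\mapsto\tilde A_kx+\tilde B_k$. Set
$$\theta_k=\log\bigl(\|\tilde A_k\|+(1+|\tilde B_k|)/R\bigr).$$
These variables are i.i.d. and square integrable. By monotone convergence we can fix $R$ so large that $\mathrm E\theta_1<0$. Let
$$\sigma=\min\{k:\theta_1+\dots+\theta_k\le-\log2\},\qquad\tau=N\sigma .$$
For a random walk with square integrable steps, the first passage time in the direction of the drift is square integrable [Gu, Chapter 3]. Hence $\mathrm E\tau^2<\infty$.

The map $f_\tau\circ\dots\circ f_1$ has Lipschitz constant at most $1/2$. Put $r_k=2Re^{\theta_1+\dots+\theta_k}$. For $k\le\sigma$ we have $r_{k-1}\ge R$, so $|x|\le r_{k-1}$ implies $|\tilde A_kx+\tilde B_k|\le r_k$. As $r_\sigma\le R$, the map sends the closed ball of radius $2R$ into itself.

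Let $\zeta_j$ be i.i.d. copies of $(f_1,\dots,f_\tau)$, and let $\Psi_j$ be the corresponding compositions. Define
$$Z_j=\lim_{m\to\infty}\Psi_j\circ\dots\circ\Psi_{j-m}(0).$$
Its law $\nu$ is stationary for these maps and has compact support $K$. Almost surely $\Psi_j(K)\subset K$. Let $Y_{j,i}$ be the image of $Z_{j-1}$ under the first $i$ maps of $\zeta_j$.

*The representation.* Since $\tau$ is a stopping time, concatenating $\zeta_1,\zeta_2,\dots$ produces an i.i.d. sequence of maps with the original law. Thus $Y_{1,1},Y_{1,2},\dots$ is the solution $\tilde X$ of the recursion started at $Z_0$. A stationary solution $X$ driven by the same maps satisfies $|X_n-\tilde X_n|\to0$ almost surely.

Let $h$ be bounded and Lipschitz. As $X$ is ergodic, the time averages of $h(\tilde X_n,\dots,\tilde X_{n+k})$ converge to $\mathrm Eh(X_0,\dots,X_k)$. By the ergodic theorem for the blocks, they also converge to the $\hat{\mathrm P}$-expectation of $h$ along the enumeration started at $Y_{0,I}$. So $(Y_{j,i})$ is a block representation.

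*Sign stability.* Apply Lemma 4 to the unit sphere of the finite-dimensional space of restrictions to $K$ of polynomials of degree at most $q$. Let $\Phi_m=\Psi_{-1}\circ\dots\circ\Psi_{-m}$. If $Q$ has degree at most $q$, so does $Q\circ\Phi_m$. Once its sign is constant on $K$, it stays constant for all larger $m$. Conditioning successively at multiples of $\ell$ gives
$$\mathrm P(\operatorname{sgn}Q\circ\Phi_m\text{ is not constant on }K)\le(1-\kappa)^{\lfloor m/\ell\rfloor}, \tag{4}$$
uniformly in $Q$.

Fix $z\in K$, and define $Y^{(m)}_{j,i}$ by replacing $Z_{j-1}$ with $\Psi_{j-1}\circ\dots\circ\Psi_{j-m}(z)$. Given $\zeta_0$, apply (4) to the composition of $Q$ with the first $i$ maps of $\zeta_0$. The count in (1) then has conditional second moment at most $\tau_0^2(1-\kappa)^{\lfloor m/\ell\rfloor}$. This proves (1). ∎

### 5.2 Proof of Proposition 2

Here a single matrix can undo an arbitrary amount of contraction. We adapt the pivotal times of Gouëzel [Go], which Péneau [P] carried over to matrix products, so that they preserve signs.

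*Preparation.* Represent projective points by unit vectors, with distance $\min|x\pm y|$. Then $Q$ becomes a homogeneous polynomial of degree $2q$. For a unit vector $z$ put
$$H(z,t)=\{x:|\langle z,x\rangle|\ge t\}.$$
For a matrix $s$, let $u(s)$ and $w(s)$ be its top left and right singular directions.

We use the following classical facts, which require no moments [BoL, Theorem III.3.1]. The stationary law $\mu$ is unique and gives no mass to hyperplanes. Almost surely, all limit points of $g_1\cdots g_m/\|g_1\cdots g_m\|$ have rank one and a common range, whose law is $\mu$. Applied to $g_n,g_{n-1},\dots$, this range represents $X_n$ as a causal function. The transposed matrices satisfy the same assumptions.

Consequently, for $s=g_1\cdots g_m$ and $m\to\infty$, the ratio of the second to the first singular value tends to zero in probability. The law of $u(s)$ tends to $\mu$, and the law of $w(s)$ tends to a measure that gives no mass to hyperplanes.

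Take $\varepsilon$ from Lemma 4(i), applied to the restrictions to $K$ of homogeneous polynomials of degree $2q$. Using a finite $\varepsilon$-net of $K$, we find $\kappa>0$ such that for all large $m$,
$$\mathrm P\bigl(u(s)\in B(y,2\varepsilon)\bigr)\ge\kappa\qquad\text{for all }y\in K. \tag{5}$$
Let $\eta=\min(\kappa/6,1/100)$. By compactness of the set of hyperplanes, there is $0<\delta<\min(\varepsilon,1)$ such that for all large $m$ and all unit vectors $z$,
$$\mathrm P\bigl(|\langle z,u(s)\rangle|<2\delta\bigr)\le\eta,\qquad\mathrm P\bigl(|\langle z,w(s)\rangle|<2\delta\bigr)\le\eta. \tag{6}$$
Call $s$ *contracting* if it maps $H(w(s),\delta^2)$ into $B(u(s),\delta)$. Fix $m$ so large that (5) and (6) hold and $s$ is contracting with probability at least $1-\eta$.

Almost surely $g_iK\subset K$, so surplus factors on the right can be absorbed into $x$ and $x'$. It therefore suffices to consider a product $s_1b_1\cdots s_Nb_N$ of independent copies of $s$.

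*The pivots.* We construct inductively a list of indices, called pivots, and unit vectors $z_k$. Initially the list is empty and $z_0$ is arbitrary. Put
$$E_k=\bigl\{s\text{ contracting}:\ |\langle z_{k-1},u(s)\rangle|\ge2\delta,\ |\langle w(s),u(b_k)\rangle|\ge2\delta\bigr\}.$$
Step $k$ *succeeds* if $b_k$ is contracting and $s_k\in E_k$. In that case we append $k$ to the list and set $z_k=w(b_k)$.

Otherwise we remove pivots one at a time, starting with the largest. On removing $j$, we put $r=b_js_{j+1}b_{j+1}\cdots s_kb_k$ and test whether
$$|r^{\mathsf T}w(s_j)|\ge\delta\|r\|. \tag{7}$$
We stop after removing the first pivot that passes, and set $z_k=r^{\mathsf T}w(s_j)/|r^{\mathsf T}w(s_j)|$. If none passes, the list is empty and we set $z_k=z_0$.

We claim that after step $k$,
$$b_is_{i+1}b_{i+1}\cdots s_kb_k\,H(z_k,\delta)\subset H(w(s_i),\delta^2)\qquad\text{for every pivot }i. \tag{8}$$
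After a success, $b_k$ maps $H(z_k,\delta)$ into $B(u(b_k),\delta)\subset H(w(s_k),\delta)$. Then $s_k$ maps this set into $B(u(s_k),\delta)\subset H(z_{k-1},\delta)$. So (8) follows from its version at step $k-1$.

Suppose instead that the removal stops at $j$. For a unit vector $v\in H(z_k,\delta)$, (7) gives
$$|\langle w(s_j),rv\rangle|\ge\delta^2\|r\|\ge\delta^2|rv| .$$
Hence $s_jrv\in B(u(s_j),\delta)\subset H(z_{j-1},\delta)$. The remaining list is the list after step $j-1$, so (8) follows from its version at that step.

*The number of pivots.* Regard $s_j$ as hidden as long as $j$ is a pivot. All other matrices used so far, and the history of the list, are regarded as revealed. Given the revealed data, the hidden matrices are independent, and $s_j$ has the law of $s$ conditioned on $E_j$.

This statement follows by induction over the steps and the individual removals. Each $E_j$, each $z_k$ and each matrix $r$ in (7) is determined by revealed data. Until $j$ is removed, the only information used about $s_j$ is that it belongs to $E_j$.

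By (6), each set $E_j$ has probability at least $1-3\eta$, and a step fails with conditional probability at most $4\eta$. Since $|r^{\mathsf T}w|\ge\|r\|\,|\langle u(r),w\rangle|$, each test (7) fails with conditional probability at most $\eta/(1-3\eta)\le2\eta$. If $p_k$ denotes the length of the list after step $k$, we obtain
$$\mathrm E\,2^{-p_k}\le\Bigl(\frac12+4\eta\sum_{i\ge1}2^i(2\eta)^{i-1}\Bigr)\mathrm E\,2^{-p_{k-1}}\le\frac35\,\mathrm E\,2^{-p_{k-1}} .$$
Thus $\mathrm P(p_N\le N/2)\le(3\sqrt2/5)^N$.

*Fixing the sign.* Suppose $p_N>N/2$. Remove pivots once more from the top, until we have removed an index $j$ for which both $rx$ and $rx'$ lie in $H(w(s_j),\delta^2)$, where $r=b_js_{j+1}\cdots b_N$. Each of these tests fails with conditional probability at most $4\eta$. Except with probability $(4\eta)^{\lfloor N/4\rfloor}$, we therefore stop with at least $N/4$ pivots left.

Both $s_jrx$ and $s_jrx'$ lie in $H(z_{j-1},\delta)$. By (8) at step $j-1$, every remaining pivot $i$ satisfies
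$$s_ib_i\cdots s_Nb_N\,x,\quad s_ib_i\cdots s_Nb_N\,x'\ \in\ K\cap B(u(s_i),\delta). \tag{9}$$

Now reveal the remaining hidden matrices in increasing order. Just before $s_i$ is revealed, the polynomial $Q\circ(s_1b_1\cdots s_{i-1}b_{i-1})$ is known. It has constant sign on some set $K\cap B(y,3\varepsilon)$ with $y\in K$. By (5), $u(s_i)\in B(y,2\varepsilon)$ with conditional probability at least $\kappa-3\eta\ge\kappa/2$. When this happens, (9) shows that the two signs in the proposition agree.

Altogether, the signs differ with probability at most
$$(3\sqrt2/5)^N+(4\eta)^{\lfloor N/4\rfloor}+(1-\kappa/2)^{N/4}.\qquad∎$$

### 5.3 Proof of Proposition 3

The pulled-back functions no longer lie in a finite-dimensional space. We recover compactness at a positive proportion of times by counting doubling steps, an idea familiar from the study of nodal sets [DoF].

We may assume that $\Xi$ is the support of the law of $\xi_0$. Then $f_\xi(K)\subset K$ for every $\xi\in\Xi$. Choose $r_0>0$, $\lambda<1$ and $L>1$ with the following properties. The maps $\varphi$ and $f_\xi$ are holomorphic on the complex $r_0$-neighbourhood $\Omega$ of $D$. Each $f_\xi$ is $\lambda$-Lipschitz on $\Omega$. Finally, $|f_\xi(z)-f_\xi(z')|\ge|z-z'|/L$ on each complex ball $B(x,r_0)$ with $x\in D$.

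*An invariant manifold.* Call a nonempty relatively open subset of $K$ a *piece*. By contraction, every piece contains the image of $K$ under a finite composition of the maps $f_\xi$.

Let $s$ be the smallest dimension of a local complex analytic set that contains a piece. The singular locus of such a set has smaller dimension, so some piece lies in a complex submanifold of dimension $s$. Pulling it back by a suitable composition, which is a local biholomorphism, we obtain a complex submanifold $\mathcal M\supset K$ of dimension $s$. If $s=0$, then $K$ is finite and the proposition is immediate. Assume $s\ge1$. Minimality of $s$ gives the following uniqueness property.

(U) A holomorphic function on a connected open subset of $\mathcal M$ that vanishes on a piece vanishes identically.

Write $\mathcal M(x,t)=\mathcal M\cap B(x,t)$. Choose $r\le r_0/3$ so small that, for $x\in K$ and $t\le3r$, this set is connected and is the common zero set of holomorphic functions on $B(x,t)$. Then, for $x\in K$ and $t\le r$,
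$$\mathcal M(f_\xi x,t/L)\subset f_\xi\bigl(\mathcal M(x,t)\bigr)\subset\mathcal M(f_\xi x,\lambda t). \tag{10}$$
For the second inclusion, apply (U) to the defining functions composed with $f_\xi$. For the first, note that the image is open in $\mathcal M$, and that points with $|z-x|=t$ are sent to distance at least $t/L$ from $f_\xi x$. The image therefore meets the connected set $\mathcal M(f_\xi x,t/L)$ in a nonempty subset that is both open and closed.

*A lower bound.* Let $\mathcal E$ be the finite-dimensional complex space spanned by the functions $Q\circ\varphi$ with $\deg Q\le q$. There are $a$ and $c>0$ such that
$$\sup_{\mathcal M(y,t)}|h|\ge c\,t^a\sup_{\mathcal M(y,r)}|h|\qquad(h\in\mathcal E,\ y\in K,\ t\le r). \tag{11}$$
To see this, cover $K$ by finitely many closed balls of radius $r$ with centres $x_i\in K$. Consider the restrictions of $\mathcal E$ to the connected manifold $\mathcal M(x_i,3r)$. A nonzero restriction has finite order of vanishing at each point, and this order is upper semicontinuous jointly in the function and the point. By compactness it is at most some $a$ on $K\cap\bar B(x_i,r)$. Again by compactness, the $a$-jet of $h$ at each such point has norm at least a constant times $\sup_{\mathcal M(x_i,2r)}|h|$. Cauchy's inequalities give (11).

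Put $O_t=\bigcup_{x\in K}\mathcal M(x,t)$, $\|h\|_t=\sup_{O_t}|h|$ and $\Phi_k=f_{\xi_1}\circ\dots\circ f_{\xi_k}$. For $h=Q\circ\varphi$ let $M_k=\|h\circ\Phi_k\|_r$. By (10),
$$M_{k+1}\le\|h\circ\Phi_k\|_{\lambda r}\le M_k. \tag{12}$$
Fix $k_0\ge1$ with $\lambda^{k_0}\operatorname{diam}\Omega<r$. Let $n\ge k_0$ and $y\in\Phi_n(K)$. By (10), $\Phi_{k_0}(O_r)\subset\mathcal M(y,r)$ and $\Phi_n(O_r)\supset\mathcal M(y,rL^{-n})$. Hence (11) gives
$$M_n\ge e^{-C_0n}M_{k_0}, \tag{13}$$
where $C_0>0$ depends neither on $Q$ nor on the noise.

*Good times.* If $M_{k_0}=0$, the sign is already constant. Otherwise call $k\ge k_0$ *good* if
$$\|h\circ\Phi_k\|_{\lambda r}\ge e^{-4C_0}M_k .$$
This event depends only on $\xi_1,\dots,\xi_k$. By (12) and (13), at most $n/4$ indices in $[k_0,n)$ are not good. For $n\ge4k_0$, at least $n/2$ of them are good.

At a good time, $h\circ\Phi_k/M_k$ belongs to the family of holomorphic functions $v$ on $O_r$ that are real on $K$ and satisfy $\|v\|_r\le1$ and $\|v\|_{\lambda r}\ge e^{-4C_0}$. Since $O_{\lambda r}$ is relatively compact in $O_r$, this family is compact by Montel's theorem. By (U), none of its members vanishes identically on $K$. Let $\ell$ and $\kappa$ be given by Lemma 4(ii) for its restriction to $K$.

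Let $k_1$ be the first good time, and let $k_{i+1}$ be the first good time not less than $k_i+\ell$. These are stopping times, and at least $n/(2\ell)$ of them are smaller than $n$. After each one, the sign becomes constant within $\ell$ steps with conditional probability at least $\kappa$. So the sign at time $n+\ell$ is constant except with probability $(1-\kappa)^{n/(2\ell)}$. ∎

### 5.4 Proof of the necessity in Theorem 3

Assume that statement 2 holds and that $\mathrm E(\log^+|\xi_0|)^2=\infty$. We use a contiguous change of the noise law, as in Le Cam's theory of lower bounds.

Let $h(x)=\min\bigl(1,(|x|-R)^+\bigr)$, with $R$ chosen below. Integration by parts shows that the variables
$$T_n=n^{-1/2}\sum_{k=1}^n\bigl(h(X_k)-\mathrm Eh(X_0)\bigr)$$
are tight.

*The effect of one large innovation.* Put
$$\Delta(x)=\sum_{k\ge0}\mathrm E\bigl[h(X_k+\psi_k(x-\xi_0))-h(X_k)\bigr].$$
The $\psi_k$ decay exponentially and $\mathrm E\log^+|\xi_0|<\infty$. Hence there is $C_1$ such that, for large $|x|$, the terms with $k>C_1\log|x|$ contribute a bounded amount.

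The $\psi_k$ eventually satisfy an invertible linear recurrence, of some order $p$, and they are not eventually zero. So $\max_{0\le i<p}|\psi_{k+i}|\ge e^{-C_2k}$ for large $k$. Therefore, for some $c>0$ and all large $|x|$, at least $3c\log|x|$ indices $k\le C_1\log|x|$ satisfy $|\psi_k|\ge|x|^{-1/2}$. Uniformly over these indices, $\mathrm Eh(X_k+\psi_k(x-\xi_0))\to1$ as $|x|\to\infty$.

The constants $c$ and $C_1$ do not depend on $R$. Choose $R$ with $C_1\mathrm Eh(X_0)\le c$. Then, for some $x_0>1$,
$$\Delta(x)\ge c\log|x|\qquad(|x|\ge x_0). \tag{14}$$

*Changing the noise.* Choose $M$ with $\sup_n\mathrm P(|T_n|>M)\le1/100$. Let $g(x)$ be the positive multiple of $\log|x|\,\mathbf 1_{\{x_0\le|x|\le x_1\}}$ with $\mathrm Eg(\xi_0)^2=1$. By (14) and our assumption, we can fix $x_1$ so large that
$$\Lambda:=\mathrm E[g(\xi_0)\Delta(\xi_0)]>2M .$$
Put $a=\mathrm Eg(\xi_0)\le1$. Take independent variables $\xi_i^*$ with density $g/a$ relative to the law of $\xi_0$, and independent Bernoulli variables $\epsilon_i$ with mean $a/\sqrt n$. For $1\le i\le n$, replace $\xi_i$ by $\xi_i^*$ when $\epsilon_i=1$. Let $T_n^*$ be the resulting statistic, with the centering unchanged.

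The law of the modified noise has density $\prod_{i\le n}\bigl(1+(g(\xi_i)-a)/\sqrt n\bigr)$, whose second moment is at most $e$. By the Cauchy–Schwarz inequality,
$$\mathrm P(|T_n^*|>M)\le\sqrt{e/100}<1/5. \tag{15}$$

Define
$$D_i=\sum_{l\ge0}\bigl[h(X_{i+l}+\psi_l(\xi_i^*-\xi_i))-h(X_{i+l})\bigr],\qquad w_l=\mathrm E\min\bigl(1,|\psi_l(\xi_0^*-\xi_0)|\bigr).$$
Then $\sum_lw_l<\infty$. The sequence $(D_i)$ is stationary, ergodic and integrable, and $a\,\mathrm ED_0=\Lambda$. For real numbers $v_i$ and any index $i_0$,
$$\Bigl|h\Bigl(x+\sum_iv_i\Bigr)-h(x)-\sum_i\bigl(h(x+v_i)-h(x)\bigr)\Bigr|\le2\sum_{i\ne i_0}\min(1,|v_i|).$$
Apply this at each time $k\le n$, with $i_0$ the latest replaced index not exceeding $k$. A replacement is followed by another one within $l$ steps with probability at most $l/\sqrt n$. Including the terms of $D_i$ with $i+l>n$, we obtain
$$\mathrm E\Bigl|T_n^*-T_n-\frac1{\sqrt n}\sum_{i\le n}\epsilon_iD_i\Bigr|\le3\sum_lw_l\min\bigl(1,l/\sqrt n\bigr)\to0 .$$

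Given $(D_i)$, the sum $n^{-1/2}\sum_{i\le n}\epsilon_iD_i$ has mean $an^{-1}\sum_{i\le n}D_i$, which tends to $\Lambda$. If the $D_i$ are truncated at a fixed level, its conditional variance is $O(n^{-1/2})$. The truncation error is small in $L^1$, uniformly in $n$. Hence $T_n^*-T_n\to\Lambda>2M$ in probability. This contradicts (15) and the choice of $M$. ∎
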